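# Geometric Ramsey numbers of outerplanar graphs are polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the segments spanned by $n^{O_q(1)}$ points in general position in the plane are coloured with $q$ colours, then one colour contains a non-crossing copy of every outerplanar graph on $n$ vertices. The best previous general bound was exponential, and polynomiality was open even for trees and two colours. For points in convex position we determine the optimal exponent up to an absolute constant factor. For two colours it lies between $\log_2 5$ and $2\log_2 5$, so no quadratic bound holds.

## 1. Introduction

The *geometric Ramsey number* $R_{\rm g}(H;q)$ is the least $N$ with the following property: for any $N$ points in general position and any $q$-colouring of the segments between them, there is a monochromatic non-crossing copy of $H$. Restricting to points in convex position defines $R_{\rm conv}(H;q)\le R_{\rm g}(H;q)$. These numbers go back to Károlyi, Pach and Tóth [11], and they are finite exactly when $H$ is outerplanar. We omit $q$ when $q=2$.

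An ordered graph is *non-crossing* if it has no edges $ac,bd$ with $a<b<c<d$. For such a graph,
$$R_{\rm conv}\le R_{\rm dih}\le R_{\rm cyc}\le R_<,$$
where the last three are the dihedral, cyclic and ordered Ramsey numbers (see [7]).

### Previous results

Whether geometric Ramsey numbers of outerplanar graphs are polynomial is stated as an open problem by Cibulka, Gao, Krčál, Valla and Valtr [5]. It is also stated by Gao [9], who notes that it is open even for trees. Balko, Cibulka, Král and Kynčl [2] pose the corresponding problem for non-crossing ordered graphs. The known bounds are as follows.

* **General upper bounds.** For $H$ on $n$ vertices, $R_{\rm g}(H)\le R(K_n)=2^{O(n)}$ by [10]. In convex position, $R_{\rm conv}(H)\le n^{O(\log n)}$ follows from Conlon, Fox, Lee and Sudakov [6].
* **Lower bounds.** These were quadratic. For example, $R_{\rm conv}(C_n)=R_{\rm g}(C_n)=2n^2-6n+6$ [2, 12].
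* **Special classes.** Outerplanar triangulations of pathwidth two satisfy $R_{\rm conv}\le20n^7$ and $R_{\rm g}=O(n^{22})$ [5]. Caterpillars satisfy $R_{\rm g}=O(n^3)$, and trees of diameter $d$ satisfy $R_{\rm g}\le n^{d+1}$ [9]. Damnjanović, Furmanov, Maccarello and Menet [7] recently determined the cyclic and dihedral Ramsey numbers of separated caterpillars.

### New results

We solve the problem for arbitrary point sets and any number of colours.

**Theorem 1.** For every $q\ge2$ there is a constant $\gamma_q$, bounded by a polynomial in $q$, such that the following holds for all $n\ge3$. If the segments spanned by at least $n^{\gamma_q}$ points in general position are $q$-coloured, then one colour contains a non-crossing copy of every outerplanar graph on $n$ vertices.

The exponent we obtain is large, and we have not optimized it. In convex position we can say much more.

**Theorem 2.** Let $H_1,\dots,H_q$ be non-crossing ordered graphs on $n_1,\dots,n_q\ge2$ vertices. Then
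$$R_<(H_1,\dots,H_q)\le 1+\prod_{c=1}^q (n_c-1)^{\log_2(2q+1)}.$$
Moreover, every $n$-vertex outerplanar triangulation $H$ of pathwidth two satisfies $R_{\rm conv}(H)\le1+(4n-7)^2$.

The last bound has the optimal order, since $H$ contains $C_n$.

**Theorem 3.** Suppose $K_r$ has a $q$-colouring with no monochromatic triangle. Then for every $n\ge4$, some $n$-vertex outerplanar graph $H$ satisfies $R_{\rm conv}(H;q)>(n/4)^{\log_2r}$.

For $q=2$ we can take $r=5$. So the largest convex Ramsey number of an $n$-vertex outerplanar graph lies between $\Omega(n^{2.32})$ and $O(n^{4.65})$. For large $q$ we can take $r=q^{q/3-o(q)}$, by a recent result of OpenAI (see [14]). Hence **the optimal exponent in convex position is $\Theta(q\log q)$**. The same conclusions hold for the dihedral, cyclic and ordered Ramsey numbers of non-crossing graphs.

### Method

We cut a triangulation along a heavy path of its dual tree and embed the attached parts recursively. The recursion has logarithmic depth, so we cannot afford to lose a power of the path length at each level. The key result, Lemma 5, gives each attached part a share of the points that is polynomial in its share of the vertices. That lemma needs a density hypothesis, which a minimal counterexample supplies.

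Several tools are borrowed:

* Our edge labellings are weighted versions of the argument of Perles and of Brass, Károlyi and Valtr [3], which also underlies [7].
* The partial orders in Section 3 come from work on mutually avoiding sets [1, 13].
* Zigzag decompositions of pathwidth-two triangulations appear in [5].
* The use of a minimal counterexample is familiar from work on the Erdős–Hajnal conjecture.

### Conventions

All point sets are in general position. A straight-line drawing is *plane* if its vertices are distinct points and its edges meet only at common endpoints. "Left of $ab$" and "right of $ab$" refer to the open sides of the line directed from $a$ to $b$. We write $W(x,o,y)$ for the open convex wedge bounded by the rays $ox$ and $oy$.

A *triangulated polygon* is a maximal outerplanar graph together with its boundary cycle. A *convex 8-clique* is a clique on eight points in convex position.

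## 2. A partition lemma

The following lemma combines Willard's partition [15] with a standard count of line transversals (compare [4]).

**Lemma 4.** Let $0<\varepsilon\le1$, and let $X$ be a set of $N\ge(160/\varepsilon)^5$ points. Then $X$ can be partitioned into at most $(160/\varepsilon)^5$ *cells* with pairwise disjoint convex hulls, so that at most $\varepsilon N^3$ triples in $X^3$ are *bad*. Here a triple is bad if some line meets the hulls of the cells of all three entries.

*Proof.* Let $h$ be least with $(4/3)^h\ge120/\varepsilon$, and put $r=4^h$. Then $r\le(160/\varepsilon)^5\le N$.

By the ham sandwich theorem, two lines split a point set into four parts as equal as possible. Every line misses one of the four open quadrants. Iterating $h$ times gives $r$ cells of size at most $2N/r$ with disjoint hulls, and every line meets at most $3^h$ of the hulls.

Suppose a line meets three distinct hulls. Translate it until it supports one of them, and then roll it around that hull until it supports a second. It still meets all three. Two disjoint compact convex sets have at most four common supporting lines. So at most $4\binom r2 3^h$ unordered triples of distinct hulls have a line transversal.

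Counting ordered triples and allowing repeated cells gives at most $12r^23^h+3r^2\le15r^23^h$ triples of cells. The number of bad triples is therefore at most
$$15r^23^h(2N/r)^3=120(3/4)^hN^3\le\varepsilon N^3.\qquad\square$$

## 3. The ladder lemma

Let $G$ be a graph on a set $X$ of $N$ points, and let $D\ge2$ be an integer. Call $G$ *$D$-dense* if, for every real $t\ge2$ with $t^D\le N$, every set of at least $N/t$ points spans at least $t^{-D}N^3$ triangles.

An *arc* is an ordered pair $(a,b)$ of adjacent points, with *tail* $a$ and *head* $b$. A *ladder of length $m\ge0$* in a set $E$ of arcs consists of two lists
$$a_0,U_1,a_1,\dots,U_m,a_m\qquad\text{and}\qquad b_0,V_1,b_1,\dots,V_m,b_m.$$
Each *rung* $(a_i,b_i)$ belongs to $E$. Each $U_i$ is a nonempty set of tails of arcs of $E$, and each $V_i$ is a nonempty set of heads of arcs of $E$. We require two conditions.

**(L1)** Every $u\in U_i$ lies in $W(a_{i-1},b_{i-1},a_i)$ and forms a clique with these three points. Every $v\in V_i$ lies in $W(b_{i-1},a_i,b_i)$ and forms a clique with these three points.

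**(L2)** For every $i$, all points listed before $a_i$ or before $b_i$ are right of $a_ib_i$, and all points listed after $a_i$ or after $b_i$ are left of $a_ib_i$.

**Lemma 5.** Let $G$ be $D$-dense and put $\lambda=4000D$. Let $t\ge2$, and let $s_1,\dots,s_m\ge t$ satisfy
$$\sum_i s_i^{-1/\lambda}\le1\qquad\text{and}\qquad s_i^\lambda\le N\ \text{ for all } i.$$
Then every set $E$ of at least $N^2/t$ arcs contains a ladder of length $m$ with $|U_i|,|V_i|\ge N/s_i^\lambda$ for all $i$.

*Proof.* We use induction on $m$, for all $t$ simultaneously. For $m=0$, take any arc. Now let $m\ge1$, so that $N\ge t^\lambda$. Put $\tau=t^{15}$ and $\sigma=\tau^{-60D}$. Then
$$\tau\ge2^{15}\qquad\text{and}\qquad \sigma\ge\sigma^4/\tau\ge t^{-\lambda}.\tag{1}$$
Apply Lemma 4 with $\varepsilon=\tau^{-7}/140$. This gives at most $\tau^{40}$ cells.

Consider an ordered pair $(A,B)$ of distinct cells.

* For $b\in B$ and $x,y\in A$, write $x<_by$ if $y$ is left of $xb$.
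* For $a\in A$ and $x,y\in B$, write $x<_ay$ if $y$ is left of $ax$.

Since the hulls are disjoint, these are linear orders, namely the angular orders around $b$ and $a$. On $A$, write $x\prec y$ if $x<_by$ for all $b\in B$. Define $\prec$ on $B$ in the same way. Two points of one cell are comparable whenever their line misses the hull of the other cell. Below, $A$ and $B$ are always the cells containing the tail and head of the arc under discussion.

Let $E'$ be a set of arcs. There is a *tail move in $E'$* from $(a,b)\in E'$ to $(a',b)\in E'$ if $a,a'$ lie in one cell $A$, the point $b$ lies in a different cell $B$, and at least $\sigma N$ points $u\in A$ satisfy
$$(u,b)\in E',\qquad a\prec u\prec a',\qquad aua'\text{ is a triangle of }G.\tag{2}$$
A *head move* from $(a,b)$ to $(a,b')$ is defined in the same way, using triangles $bvb'$ in $B$ with $(a,v)\in E'$ and $b\prec v\prec b'$.

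**Step 1: every set $E'$ of at least $N^2/\tau$ arcs has at least $\sigma N^3$ moves of each kind.**

By symmetry it suffices to count tail moves. A *common tail* of $(b_1,\dots,b_7)\in X^7$ is a point $a$ with $(a,b_j)\in E'$ for all $j$. By convexity, the total number of common tails over all 7-tuples is at least $\tau^{-7}N^8$. At most $35\varepsilon N^7=\tau^{-7}N^7/4$ tuples contain a bad triple. Hence at least $\tau^{-7}N^7/2$ tuples contain no bad triple and have at least $\tau^{-7}N/4$ common tails.

Fix such a tuple. Some cell $A$ contains at least $N/\tau^{48}$ of its common tails. Since $\tau^{48D}\le N$, these span at least $\tau^{-48D}N^3$ triangles.

Each of the three lines of such a triangle meets the hulls of the cells of at most two entries $b_j$. So for some entry $b$, all three lines miss the hull of its cell $B$. Then $B\ne A$, and the vertices of the triangle form a chain $a\prec u\prec a'$.

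Each quadruple $(a,u,a',b)$ arises from at most $7N^6$ tuples. We thus obtain at least $\tau^{-48D-7}N^4/14\ge2\sigma N^4$ quadruples satisfying (2) with $(a,b),(a',b)\in E'$. Triples $(a,a',b)$ with fewer than $\sigma N$ choices of $u$ account for at most $\sigma N^4$ of them. This leaves at least $\sigma N^3$ moves.

In particular, some arc starts at least $\sigma N$ moves of a given kind, and some arc ends at least $\sigma N$ of them.

For an arbitrary set $E'$ of arcs, let $\operatorname{core}(E')$ consist of the arcs that start at least $\sigma N$ moves of each kind in $E'$ and end at least $\sigma N$ moves of each kind in $E'$. Apply the preceding observation to the set of arcs failing any one of these four conditions. It shows that each such set has fewer than $N^2/\tau$ arcs. Therefore
$$|\operatorname{core}(E')|\ge|E'|-4N^2/\tau.\tag{3}$$

**Step 2: gluing ladders.**

Call a ladder *tight* if its two lists lie in distinct cells $A$ and $B$, and in each list the first point is $\prec$ all the others and the last point is $\succ$ all the others.

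For lists lying in $A$ and $B$, condition (L2) has a simple form. In the order $<_{b_i}$, the point $a_i$ must lie above all earlier points and below all later points of its list. The same must hold for $b_i$ in the order $<_{a_i}$.

Write $e\to e'$ if a tail move followed by a head move leads from $e$ to $e'$. The witnesses of these two moves give a tight ladder of length one, with sets of size at least $\sigma N$.

We concatenate ladders when the last rung of one is the first rung of the next. We need two facts.

**(G1)** The concatenation of two tight ladders is a tight ladder.

**(G2)** Let $Q,\Lambda,Q'$ be consecutive ladders in the same pair of cells, where $Q$ and $Q'$ are tight of length one. Suppose that, in each list, all points of $\Lambda$ lie strictly between the first point of $Q$ and the last point of $Q'$ in the order $\prec$. Then $Q\Lambda Q'$ is a tight ladder.

In both cases, transitivity of $\prec$ gives the inequalities required for tightness, and these imply (L2) for the two outer rungs. Now take any other rung $(a_i,b_i)$. Let $x$ be a later point of the first list, belonging to the following tight ladder, and let $a^*$ be the first point of that ladder. Then $a_i\le_{b_i}a^*\preceq x$, as required. Earlier points and the second list are handled symmetrically. This proves (G1) and (G2).

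**Step 3: each segment has a tight ladder.**

Call an index $i$ *heavy* if $s_i<t^\lambda$. Since $\sum s_i^{-1/\lambda}\le1$, there are fewer than $t$ heavy indices. Split $1,\dots,m$ into $k\le3t$ consecutive *segments*, each of which is a single heavy index or a maximal run of other indices.

We claim that, for each segment, every set $E'$ of at least $9N^2/\tau$ arcs contains a tight ladder with the length and set sizes prescribed by that segment.

Let $E''=\operatorname{core}(\operatorname{core}(E'))$. By (3), $|E''|\ge N^2/\tau$. Using moves in $E'$, each $e'\in E''$ has at least $\sigma^2N^2$ predecessors $e\to e'$ and at least $\sigma^2N^2$ successors $e'\to e''$. By (1), $\sigma N\ge N/s_i^\lambda$ for all $i$. This settles segments of length one.

A longer segment has no heavy index. By averaging, there are arcs $e,e''$ for which the set
$$E^*=\{e'\in E'':e\to e'\to e''\}$$
has at least $\sigma^4N^2/\tau\ge N^2/t^\lambda$ elements. Apply the induction hypothesis to $E^*$, with $t^\lambda$ in place of $t$, and to the segment with its first and last indices removed. This gives a ladder $\Lambda$ in $E^*$.

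Every point in the first list of $\Lambda$ is the tail of an arc of $E^*$. It therefore lies strictly between the tails of $e$ and $e''$ in $\prec$. The same holds for heads. Since the first and last rungs of $\Lambda$ belong to $E^*$, we can extend $\Lambda$ backwards to $e$ and forwards to $e''$. By (G2), the result is the required tight ladder.

**Step 4: joining the segments.**

Label each arc of $E$ by the largest $j$ such that it is the last rung of a tight ladder in $E$ for the first $j$ segments. Use label $0$ if there is no such $j$.

Suppose no arc has label $k$. Then some label $j<k$ occurs on at least $N^2/(3t^2)\ge9N^2/\tau$ arcs. By Step 3, these arcs contain a tight ladder for segment $j+1$. Its first rung has label $j$, so by (G1) its last rung has label at least $j+1$. This is a contradiction. $\square$

## 4. A self-improving embedding property

A *piece* is a triangulated polygon $F$ with three distinguished consecutive boundary vertices $x,o,y$. These are its *terminals*, and $o$ is its *pivot*. Its *size* $\|F\|$ is the number of non-terminals.

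Let $G$ be a graph on a point set $X$. A set $Z\subseteq X$ *accepts* $F$ if the following holds. Place the terminals at any points of the plane such that $Z\subseteq W(x,o,y)$ and $Z\cup\{x,o,y\}$ is in general position. Then the non-terminals can be placed in $Z$ so that the drawing of $F$ is plane and all edges between non-terminals belong to $G$.

Note that if $Z$ accepts $F$, then so does every superset of $Z$.

For an integer $D\ge2$, put
$$\lambda=4000D,\qquad C=\lambda^4,\qquad\theta=\frac1{3CD^2},\qquad N_0=4^{CD^2}.\tag{4}$$

**Proposition 6.** Let $G$ be a graph on a set $X$ of $N\ge N_0$ points, and let $p$ be a positive integer with $p\le2N^\theta$. Suppose that for every $t\ge2$ and every $Z\subseteq X$ with $|Z|\ge N/t$:

**(a)** if $t^D\le N$, then $Z$ contains at least $t^{-D}N^8$ convex 8-cliques;

**(b)** $Z$ accepts every piece of size less than $pt^{-\theta}$.

Then $X$ accepts every piece of size at most $p$.

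*Proof.* Each triangle lies in at most $N^5$ cliques of size eight, so $G$ is $D$-dense by (a).

Call a piece *$t$-easy* if every subset of $X$ of size at least $N/t$ accepts it. A $t$-easy piece is $t'$-easy for all $t'\le t$. Since $N_0^\theta<2$, condition (b) gives:
$$\text{every piece of size at most }p/2\text{ is }N_0\text{-easy.}\tag{5}$$

**Step 1: cutting at the pivot.**

An edge from $o$ to a non-terminal $z$ cuts a piece $F$ into two pieces, with terminals $x,o,z$ and $z,o,y$. We claim that if both are $t^D$-easy, where $t\ge2$ and $t^D\le N$, then $F$ is $t$-easy.

Let $Z\subseteq W(x,o,y)$ have at least $N/t$ points, and order it by angle around $o$. Some point $z$ is the middle vertex of at least $t^{-D}N^2$ triangles in $Z$. So $z$ has at least $N/t^D$ neighbours in each of $Z\cap W(x,o,z)$ and $Z\cap W(z,o,y)$. Embed the two pieces in these neighbourhoods. The line $oz$ separates the two drawings, which proves the claim.

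Call a piece *simple* if its pivot has degree two. Cutting $F$ along all edges at its pivot produces simple pieces, the *sectors* of $F$.

If $f=\|F\|\le p$, then at most two cuts split $F$ into one sector and at most two pieces of size at most $p/2$. To see this, number the boundary path from $x$ to $y$ that avoids $o$ as $0,\dots,f+1$. Cut at the consecutive neighbours $i,j$ of $o$ with $i\le(f+1)/2<j$, omitting any cut at a terminal.

Applying the claim twice, for $t\ge2$ with $t^{D^2}\le N$ we get:
$$\text{if these at most three parts are }t^{D^2}\text{-easy, then }F\text{ is }t\text{-easy.}\tag{6}$$

Call a piece *light* if all its sectors have size at most $p/2$. For $1\le f\le p$, we have:
$$\text{every light piece of size at most }f\text{ is }(2p/f)^C\text{-easy.}\tag{7}$$
If $f\le p/2$, this follows from (b), since $(2p/f)^{C\theta}\le(p/f)^{2C\theta}<p/f$. If $f>p/2$, it follows from (5) and (6), since $(2p/f)^{CD^2}\le N_0$.

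Put $t_0=2^{D^2}$. By (5) and (6) with $t=2$, it now suffices to show that **every simple piece $F$ of size at most $p$ is $t_0$-easy**. Pieces of size zero are always accepted, so assume $\|F\|\ge1$.

Fix a placement of the terminals and a set $Z\subseteq X\cap W(x,o,y)$ with $|Z|\ge N/t_0$. It is enough to embed the triangulated polygon $H=F-o$. Its drawing will lie in the open wedge apart from $x$ and $y$, so adding $ox$ and $oy$ creates no crossing.

**Step 2: a zigzag decomposition of $H$.**

Walk through $H$, starting at the boundary edge $xy$. At each step, consider the triangle beyond the current edge. Of its other two sides, move to one with the larger number of vertices beyond it, breaking ties arbitrarily. Stop on reaching a boundary edge. Each discarded side has at most $p/2$ vertices beyond it.

Each step turns the current edge about one of its endpoints. Group the steps into maximal runs that turn about the same vertex. We obtain a path $z_0z_1\cdots z_{\ell+1}$ with $\{z_0,z_1\}=\{x,y\}$, where run $i$ turns about $z_i$ from the edge $z_{i-1}z_i$ to the edge $z_iz_{i+1}$.

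The triangles of run $i$, together with the parts beyond their discarded sides, form a light piece $F_i$ with terminals $z_{i-1},z_i,z_{i+1}$. These pieces cover $H$ and share only terminals, and $\ell+\sum\|F_i\|\le p$.

Extend the zigzag by as few pieces of size zero as possible so that $\ell=2m+4$ with $m\ge0$. This only enlarges $H$. For $1\le i\le m$, put
$$f_i=\max\{1,\|F_{2i+3}\|,\|F_{2i+4}\|\}.$$
Since $m$ is at most the original value of $\ell$, we have $\sum f_i\le p$.

We will choose points for $z_2,\dots,z_{\ell+1}$, denoted by the same letters, and a set $Z_i$ in which to embed each $F_i$.

**Step 3: starting from the prescribed edge.**

After a reflection if necessary, at least half of $Z$ is left of $z_0z_1$. Put $t_1=2(2t_0)^D$, and note that $t_1^\lambda\le2^C$. By (a), this part of $Z$ contains at least $2N^8/t_1$ convex 8-cliques.

Label the points of each such clique as $w_1,z_2,w_2,z_3,w_3,z_4,w_4,z_5$ by the following rule. For $i=1,2,3,4$ in turn, order the unlabelled points $v$ by the angle $\angle z_{i-1}z_iv$. Call the first one $w_i$ and the second one $z_{i+1}$.

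Inductively, the unlabelled points at stage $i$ lie on one side of the line $z_{i-1}z_i$. This gives:

**(i)** $w_i\in W(z_{i-1},z_i,z_{i+1})$.

**(ii)** The line $z_iz_{i+1}$ separates $z_{i-1}$ and $w_i$ from all points labelled after stage $i$.

We also have:

**(iii)** The points $z_2,z_3,w_3,w_4$ are right of $z_4z_5$.

To prove (iii), consider the convex hexagon formed by $z_2,z_3$ and the last four labelled points. By (ii), $z_2z_3$ is one of its sides. The angular order at a vertex of a convex polygon is the boundary order, so the cyclic order of the hexagon is
$$z_2,\ w_3,\ z_4,\ z_5,\ w_4,\ z_3.$$
Thus $z_4z_5$ is also a side, and the four points in (iii) lie on the same side of it. By (ii), the path $z_0\cdots z_5$ turns left, right, left, right. So $z_3$ is right of $z_4z_5$, which proves (iii).

Fix a pair $(z_2,z_3)$ that occurs in at least $2N^6/t_1$ labelled cliques, and keep only those cliques. Let $E$ be the set of arcs that occur as $(z_4,z_5)$ in at least $N^4/t_1$ of them. Each arc occurs in at most $N^4$, so $|E|\ge N^2/t_1$.

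**Step 4: placing the pieces.**

Put $s_i=t_1(p/f_i)^\lambda$. Then $s_i\ge t_1$ and $\sum s_i^{-1/\lambda}\le1$. Moreover,
$$s_i^\lambda\le(2p/f_i)^C\le(4N^\theta)^C\le4^C\sqrt N\le N.$$
Lemma 5 therefore gives a ladder of length $m$ in $E$ with $|U_i|,|V_i|\ge N/(2p/f_i)^C$. Set
$$z_{2i+4}=a_i,\quad z_{2i+5}=b_i\quad(0\le i\le m),$$
$$Z_{2i+3}=U_i,\quad Z_{2i+4}=V_i\quad(1\le i\le m).$$

The points $z_2,z_3,z_4,z_5$ are now fixed, and they occur with these labels in at least $N^4/t_1$ of our cliques. For $1\le i\le4$, let $Z_i$ be the set of points that occur as $w_i$ in these cliques. Then $|Z_i|\ge N/t_1\ge N/2^C$.

For every $i$, we have $Z_i\subseteq Z\cap W(z_{i-1},z_i,z_{i+1})$, and $Z_i$ accepts $F_i$ by (7). Draw each $F_i$ accordingly. Every edge not incident with $z_0$ or $z_1$ then belongs to $G$. For edges between non-terminals of a piece, this holds by acceptance. For the other edges, it holds by (L1) and the choice of the cliques.

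**Step 5: the drawing is plane.**

For all $i<j$, we give an index $k$ such that the line $z_kz_{k+1}$ strictly separates the vertices of $F_i$ from those of $F_j$, apart from $z_k$ and $z_{k+1}$ themselves.

* If $i\le2$, take $k=i$ and use (ii). This covers the ladder points too, since each is an endpoint of an arc of $E$.
* If $(i,j)=(3,4)$, take $k=3$ and use (ii).
* If $i\in\{3,4\}$ and $j\ge5$, take $k=4$ and use (iii) and (L2).
* If $i\ge6$ is even, take $k=i$ and use (L2).
* If $i\ge5$ is odd and $j\ge i+2$, take $k=i+1$ and use (L2).
* If $i=2h+3\ge5$ and $j=i+1$, take $k=i$. By (L2), $a_h$ is left of $a_{h-1}b_{h-1}$ and $b_{h-1}$ is right of $a_hb_h$. Hence $a_{h-1}$ and $b_h$ are on opposite sides of the line $a_hb_{h-1}$, and so are the wedges containing $U_h$ and $V_h$.

It follows that distinct vertices occupy distinct points, and that the drawings of two pieces meet only in shared vertices or a shared edge. Each piece is drawn plane, so the drawing of $H$ is plane. $\square$

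## 5. Proof of Theorem 1

Any 925 points contain eight in convex position [8]. Hence, by the standard bound for Ramsey's theorem, every $q$-colouring of the segments on $L=q^{925q}$ points has a monochromatic convex 8-clique. By averaging, on any $N\ge L$ points some colour has at least
$$\frac1q\binom N8\Big/\binom L8\ge\frac{N^8}{qL^8}\tag{8}$$
convex 8-cliques.

Put $M=8q+1$. Let $D$ be the least integer with $2^{D-M}\ge2qL^8$, and define $\theta$ and $N_0$ by (4). Then $D=O(q\log q)$ and $N_0\ge L$.

Fix a point set $P$ and a $q$-colouring of its segments. For a nonempty set $Z\subseteq P$ and a colour $c$, define:

* $k_c(Z)$, one plus the number of convex 8-cliques of colour $c$ in $Z$;
* $p_c(Z)$, the least size of a piece that $Z$ does not accept in the graph of colour $c$.

Both functions are monotone under inclusion. They satisfy $1\le k_c(Z)\le|Z|^8$ and $1\le p_c(Z)\le|Z|+1$. We claim that every nonempty $Z\subseteq P$ satisfies
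$$\Phi(Z):=\prod_{c=1}^q k_c(Z)\,p_c(Z)^{M/\theta}\ \ge\ (|Z|/N_0)^M.\tag{9}$$

Suppose not. Let $X$ be a smallest counterexample, and put $N=|X|$. Since $\Phi\ge1$, we have $N>N_0$. By minimality, $\Phi(Z)\ge(|Z|/N)^M\Phi(X)$ for all nonempty $Z\subseteq X$. No factor of $\Phi$ increases when we pass from $X$ to $Z$, so each factor obeys the same inequality. That is, for every colour $c$,
$$k_c(Z)\ge(|Z|/N)^Mk_c(X)\qquad\text{and}\qquad p_c(Z)\ge(|Z|/N)^\theta p_c(X).\tag{10}$$

Choose a colour $c$ attaining (8) in $X$, and put $p=p_c(X)$. We check the hypotheses of Proposition 6 for the graph of colour $c$ on $X$.

The second inequality in (10) gives (b). Applied to a singleton, it also gives $p\le2N^\theta$. For (a), let $t\ge2$, $t^D\le N$ and $|Z|\ge N/t$. The first inequality in (10) gives
$$k_c(Z)-1\ge\frac{t^{-M}N^8}{qL^8}-1\ge2t^{-D}N^8-1\ge t^{-D}N^8.$$

So $X$ accepts every piece of size at most $p$. This contradicts the definition of $p$, and (9) follows.

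Apply (9) to $P$, using $k_c(P)\le|P|^8$ and $M=8q+1$. We get
$$\max_c\,p_c(P)^{qM/\theta}\ge|P|/N_0^M.$$
Put $\gamma_q=qM/\theta+M\log_2N_0+1$, which is bounded by a polynomial in $q$. If $|P|\ge n^{\gamma_q}$, then $p_c(P)>n$ for some colour $c$.

Finally, let $H$ be any outerplanar graph on $n$ vertices. Extend it to a triangulated polygon. Glue a triangulated pentagon onto a boundary edge, and make the three new vertices terminals. The resulting piece has size $n$, so $P$ accepts it in colour $c$. Place the terminals so that their wedge contains $P$, embed the piece, and delete the terminals. What remains contains a non-crossing copy of $H$ in colour $c$. $\square$

## 6. Proof of Theorem 2

The *base* of an ordered graph is the pair formed by its first and last vertices. By adding edges, we may assume that each $H_c$ is a maximal non-crossing ordered graph. Such a graph is either $K_2$ or is built from two smaller ones $H',H''$, its *halves*, by identifying the last vertex of $H'$ with the first vertex of $H''$ and adding the new base edge.

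Define $\phi(K_2)=1$ and
$$\phi(H)=\max\{\phi(H'),\phi(H'')\}+2q\min\{\phi(H'),\phi(H'')\}.$$
Let $\beta=\log_2(2q+1)$. For $x\ge y>0$ we have $(x+y)^\beta-x^\beta\ge(2^\beta-1)y^\beta=2qy^\beta$. Induction therefore gives $\phi(H)\le(|H|-1)^\beta$. So it suffices to prove
$$R_<(H_1,\dots,H_q)\le1+\Pi,\qquad\text{where }\Pi=\prod_c\phi(H_c).\tag{11}$$

We use induction on $\sum_c|H_c|$. Suppose a colouring of the ordered complete graph on $N=1+\Pi$ vertices has no copy of $H_c$ in colour $c$, for any $c$.

Fix $c$, and define $H_c=H^0,H^1,\dots,H^k=K_2$ as follows. The graph $H^i$ is a half of $H^{i-1}$ with the larger value of $\phi$, and $J_i$ is the other half. Then
$$\phi(H_c)=1+2q\sum_{i=1}^k\phi(J_i).$$
By induction, every set of more than $m_i=\Pi\,\phi(J_i)/\phi(H_c)$ vertices contains a copy of $J_i$ in colour $c$.

Let $O_i$ be obtained from $H_c$ by deleting the vertices strictly inside the base of $H^i$. Thus $O_0=K_2$ and $O_k=H_c$. Label each edge of colour $c$ by the largest $i$ for which it represents the base of $H^i$ in a copy of $O_i$ of colour $c$. No edge has label $k$.

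We claim that at most $Nm_i$ edges have label $i-1$. By symmetry, assume that $J_i$ is the left half of $H^{i-1}$. Fix a vertex $b$, and consider the vertices $a<b$ for which $ab$ has colour $c$ and label $i-1$. If there are more than $m_i$ of them, they contain a copy of $J_i$ in colour $c$, say with base $aa'$, where $a<a'$.

The copy of $O_{i-1}$ witnessing the label of $ab$ has no vertex strictly between $a$ and $b$. Adding the copy of $J_i$ and the edge $a'b$ therefore produces a copy of $O_i$. So $a'b$ has label at least $i$, a contradiction. This proves the claim.

Each colour thus has at most $N\sum_i m_i<N\Pi/(2q)$ edges. This also holds when $k=0$, which covers the base of the induction. The total number of edges is less than $N\Pi/2=\binom N2$, a contradiction. This proves (11).

For the last assertion of the theorem, recall that the dual tree of an outerplanar triangulation of pathwidth two is a path (see [5]). Order the vertices along the boundary so that the base is a boundary edge of an end triangle. Then one half is $K_2$ at every stage. For $q=2$ this gives $\phi(H)=1+4(n-2)=4n-7$, and (11) applies. $\square$

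## 7. Proof of Theorem 3

Let $T_0=K_2$, and let $T_j$ be the ordered graph whose two halves are copies of $T_{j-1}$. It has $2^j+1$ vertices and is invariant under reversing the order.

Choose $h$ with $2^{h+1}\le n<2^{h+2}$. Let $\chi$ be a $q$-colouring of $K_r$ with no monochromatic triangle. We use the standard product colouring on $\{1,\dots,r\}^h$, ordered lexicographically. The *depth* of a pair $xy$ is the first coordinate $i$ with $x_i\ne y_i$, and its colour is $\chi(x_iy_i)$.

If $x<y<z$, then the depth of $xz$ is the minimum of the depths of $xy$ and $yz$. If the triangle is monochromatic, the latter two depths differ, since otherwise $\chi$ would have a monochromatic triangle. So one of $xy,yz$ is strictly deeper than $xz$.

Starting at its base, a monochromatic ordered copy of $T_h$ would therefore contain $h+1$ edges of strictly increasing depths. Only $h$ depths are available, so there is no such copy.

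Now let $H$ consist of two copies of $T_h$ glued along their bases. It is a triangulated polygon with $2^{h+1}$ vertices. Place the $r^h$ coloured vertices on a circle in lexicographic order.

In a plane copy of $H$, the boundary cycle must follow the circular order. The point where the lexicographic order wraps around lies under only one of the two copies of $T_h$, so the other is an ordered copy of $T_h$. Hence no plane copy of $H$ is monochromatic. Adding isolated vertices to reach order $n$, we obtain
$$R_{\rm conv}(H;q)>r^h\ge(n/4)^{\log_2r}.\qquad\square$$
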